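# Integral geometric representability of 1-cycles on uniruled threefolds and rationally connected varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a uniruled threefold, or a rationally connected variety of any dimension, smooth and projective over a field $k\subset\mathbb C$. We construct a smooth projective surface $S$ and a family of 1-cycles on $X$ parametrized by $S$, both defined over $k$, which induce an isomorphism $\pi_1(S(\mathbb C))\cong H_3(X(\mathbb C),\mathbb Z)$.

## 1. Introduction

Let $k\subset\mathbb C$ be a field. A $k$-variety is *nice* if it is smooth, projective and geometrically connected. Write $H_i(W)=H_i(W(\mathbb C),\mathbb Z)$. If $X$ and $M$ are nice and $n=\dim X$, a cycle $Z\in \mathrm{CH}^{n-1}(M\times X)$ has a *cylinder map*
$$Z_*:H_1(M)\to H_3(X).$$
Voisin calls $J^{2n-3}(X)$ *geometrically representable* if some pair $(M,Z)$ over $\mathbb C$ induces an isomorphism $\mathrm{Alb}(M)\cong J^{2n-3}(X)$. Equivalently, $Z_*$ is bijective modulo torsion.

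**Previous results.**

- Voisin [V2] proved geometric representability for complex rationally connected threefolds. In higher dimension she proved it for Walker's Jacobian, which is isogenous to $J^{2n-3}(X)$.
- Hu and Wu [HW, Theorem 3.2] recently proved that the Lawson map $L_1H_3(X)\to H_3(X)$ is onto when $X$ is rationally connected (see also [TX] for related work). The two Jacobians therefore agree, and [V2] with [HW] gives geometric representability for all complex rationally connected varieties.
- Tian [T], extending [V1] and using [KT], proved that coniveau and strong coniveau agree on $H_3$ for rationally connected varieties and for rationally connected fibrations over curves. This includes torsion, but it concerns only the image of the cylinder maps.

**Definition.** A nice $k$-variety $X$ is *integrally representable* if there are a nice surface $S$ over $k$ and a cycle $Z\in\mathrm{CH}^{n-1}(S\times_kX)$ such that
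$$\pi_1(S(\mathbb C))\longrightarrow H_1(S)\xrightarrow{\ Z_*\ }H_3(X)$$
is an isomorphism. In particular, $\mathrm{Alb}(S_{\mathbb C})\cong J^{2n-3}(X_{\mathbb C})$.

**Theorem A.** *A nice $k$-variety $X$ is integrally representable in each of the following cases:*

1. *$X_{\mathbb C}$ is a uniruled threefold;*
2. *$X_{\mathbb C}$ is rationally connected.*

**Theorem B.** *Let $p:X\to B$ be a surjective morphism of nice $k$-varieties whose generic fibre is geometrically rationally connected and has a zero-cycle of degree one. Then $X$ is integrally representable if and only if $B$ is. Both are so if $\dim B\le2$ or if $B$ is a uniruled threefold.*

To my knowledge, these results are new in three respects.

- **The varieties.** Theorem A(1) is new already over $\mathbb C$ and modulo torsion. It covers conic bundles over arbitrary surfaces, and it shows that all of $H^3(X,\mathbb Z)$ has strong coniveau one for every uniruled threefold. By [GHS], Theorem B covers all complex rationally connected fibrations over curves.
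- **Torsion.** We obtain an isomorphism with the whole group $H_3(X)$. This is new already for rationally connected threefolds.
- **The ground field.** No extension of $k$ is needed. In particular, in a family the surfaces exist over a dense open subset of the base, without base change.

Uniruledness cannot simply be omitted from A(1), since the conclusion forces $h^{3,0}(X)=0$. I do not treat fibrations of total dimension at least four without a zero-cycle of degree one, nor Voisin's question on universal generation.

## 2. A criterion

We may assume that $k$ is finitely generated. A *variety* is a reduced quasi-projective scheme, possibly reducible. A flat family of curves mapping to $X$, over any variety, has a cylinder map. It depends only on the cycles of the fibres, and does so additively.

The groups $H_1(W)$ and $H_3(X)=H^{2n-3}(X,\mathbb Z(n-1))$ carry mixed Hodge structures, and their profinite completions carry actions of $\mathrm{Gal}(\bar k/k)$. Call a subgroup or a homomorphism *admissible* if it is compatible with both structures. The Hodge condition is imposed after tensoring with $\mathbb Q$.

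For $U$ smooth, put $h(U)=H_1(\bar U)$, where $\bar U$ is a smooth projective compactification. This quotient of $H_1(U)$ is functorial in $U$, and it vanishes if $U$ is rational. Cylinder maps factor through it, because cycles extend by closure.

The next statement refines [V1, Lemma 3.7]. The use of relative Jacobians comes from [V1, V2].

**Proposition 2.1.** *Let $M$ be smooth and projective over $k$, and let $Z\in\mathrm{CH}^{n-1}(M\times X)$. If an admissible subgroup $\Lambda\subset H_1(M)$ maps isomorphically onto $H_3(X)$, then $X$ is integrally representable.*

*Proof.* Weil restriction along $H^0(\mathcal O_M)/k$ replaces $M$ by the product of its geometric components, on which we take the sum of the cycles. After multiplying by $\mathbb P^2$ and cutting by hyperplanes, we may assume that $M$ is a nice surface.

Let $H$ be sufficiently ample on $M$. Let $\mathcal C\to U\subset|H|$ be the family of smooth members, $\mathcal J\to U$ its Jacobian, and $C$ a complex fibre. By Lefschetz theory, $H_1(C)\to H_1(M)$ is onto. Its kernel is generated by the vanishing cycles, which form one monodromy orbit up to sign.

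Let $L\subset H_1(C)$ be the preimage of $\Lambda$. A cuspidal member of $|H|$ gives vanishing cycles $\delta,\delta'$ with $\delta\cdot\delta'=1$. Then $\delta'\in L$ and $T_\delta\delta'-\delta'=\pm\delta$. Hence the monodromy coinvariants of $L$ are exactly $\Lambda$.

By admissibility, $L_{\mathbb Q}$ comes from an abelian subvariety of the generic fibre of $\mathcal J$, and $L\otimes\hat{\mathbb Z}$ is a Galois-stable open subgroup of its Tate module. After shrinking $U$, there are therefore an abelian scheme $\mathcal A\to U$ and a homomorphism $\mathcal A\to\mathcal J$, defined over $k$, which induce the inclusion $L\subset H_1(C)$.

For $m\gg0$ and $r=mH^2$, the map
$$\mathrm{Sym}^r(\mathcal C/U)\to\mathcal J,\qquad D\mapsto D-mH,$$
is smooth, and its geometric fibres are projective spaces. Let $N^0$ be its pullback to $\mathcal A$, and let $N$ be a nice compactification of $N^0$.

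The group $\pi_1(N^0)=L\rtimes\pi_1(U)$ surjects onto $\pi_1(N)$. The part of $N^0$ over the zero section is rational, so $\pi_1(U)$ dies in $\pi_1(N)$. Thus $\pi_1(N)$ is a quotient of $\Lambda$. The universal divisor gives a family $\Gamma$ of zero-cycles on $M$, and the composite
$$\Lambda\twoheadrightarrow\pi_1(N)\xrightarrow{\Gamma_*}H_1(M)$$
is the inclusion. Hence $\pi_1(N)=\Lambda$. Now restrict $Z\circ\Gamma$ to a smooth complete intersection surface in $N$. ∎

## 3. Smoothing a singular parameter space

Voisin [V1, V2] passes from singular to smooth parameter spaces by making curves unobstructed. Holomorphic two-forms on $X$ prevent this. We make the curves semiregular instead. The construction is Zariski local on the parameter space, which suffices by the following lemma.

**Lemma 3.1.** *A geometrically connected variety $W$ has a finite set $F$ of closed points with the following property. For every open $W^0\supset F$, the map $H_1(W^0)\to H_1(W)$ is onto. Moreover, for every morphism $g:W^0\to M$ with $M$ smooth and projective, $g_*$ factors through $H_1(W)$.*

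*Proof.* Work over $\bar k$. Proper surjections are morphisms of effective descent for finite étale covers [SGA1, IX.4.12].

Let $\tilde T\to T$ be a resolution of a variety. Suppose that the preimages of an open set $T^0\subset T$ meet every irreducible component of $\tilde T$ and of $\tilde T\times_T\tilde T$. A section over $T^0$ of a finite étale cover of $T$ extends over $\tilde T$ by normality. Its two pullbacks agree by density. So it extends uniquely over $T$.

Fix a resolution $\tilde W\to W$. Choose $F$ so that this observation applies to the preimages of $W^0$ in $W$, in $\tilde W\times_W\tilde W$, and in the triple fibre product. Then $W^0$ is connected and $H^1(W,A)\to H^1(W^0,A)$ is injective for every finite abelian group $A$. This proves the first claim.

The pullback by $g$ of an $A$-torsor on $M$ extends over $\tilde W$ by purity, since $\tilde W\dashrightarrow M$ is defined outside codimension two. Its descent datum extends by the observation, and the cocycle condition holds by uniqueness. So the torsor extends over $W$. As the homology groups are finitely generated, the second claim follows. ∎

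**Proposition 3.2.** *Let $p:X\to B$ be a surjective morphism of nice varieties with geometrically rationally connected generic fibre, where $\dim B\le2$ and $\dim X\geq3$. Let $\mathcal C\subset W\times X$ be a smooth proper family of curves over a variety $W$, and let $F\subset W$ be a finite set of closed points. Then there are an open $W^0\supset F$, a smooth projective $M$ with a family $Z$ of 1-cycles on $X$, and a morphism $g:W^0\to M$, all over $k$, such that $Z_*g_*$ is the cylinder map of $\mathcal C|_{W^0}$.*

*Proof.* Multiplying $X$ and $B$ by the same projective space, we may assume $\dim B=2$. Put
$$V=H^0(B_{\mathbb C},K_B),\qquad r=\dim V+2,\qquad J=\mathbb P(T_X)^r.$$
A point of $J$ is a tuple of points $x_i\in X$ with tangent lines $\ell_i$. We shrink $W$ around $F$ freely, and $w$ denotes a geometric point over $F$.

*Step 1: semiregularity.* Let $f:D\to X$ be a finite map from a nodal curve. Embed $D$ in $X\times\mathbb P^N$ using $f$ and a nonspecial very ample line bundle, and put
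$$O(D)=H^0(D,N_D^\vee\otimes\omega_D).$$
Since $H^1(T_{\mathbb P^N}|_D)=0$, this is a subspace of $H^0(f^*\Omega_X\otimes\omega_D)$. Each $\alpha\in V$ gives an element $\sigma_\alpha\in O(D)$, by contracting $p^*\alpha$ with tangent vectors of $D$.

Bloch's theorem [B, Theorem 7.3] says that the Hilbert scheme of a smooth projective variety is smooth at a local complete intersection curve $D$ if the global two-forms surject onto $H^0(N_D^\vee\otimes\omega_D)$. In particular, it is smooth at $D$ if $V\to O(D)$ is onto.

We need a local fact.

(∗) *If $\sigma\in O(D)$ vanishes on one branch at a node, then its restriction to the other branch has no pole there, and its value annihilates the tangent line of the first branch.*

Indeed, write $D=\{xy=z_3=z_4=\dots=0\}$. A basis of $N_D^\vee\otimes\omega_D$ consists of $d(xy)\otimes dx/x$ and the $dz_j\otimes dx/x$. A section vanishing on the $y$-axis has coefficients divisible by $x$. On the $x$-axis it is therefore $(a\,x\,dy+\sum b_j\,dz_j)\otimes dx$, which proves (∗).

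*Step 2: auxiliary curves.* We claim that through a general $(x_i,\ell_i)\in J$ passes a smooth connected curve $E\subset X$ such that
$$V\longrightarrow H^0\bigl(E,N_{E/X}^\vee\otimes\omega_E(x_1+\dots+x_r)\bigr)\quad\text{is bijective.}\tag{1}$$

Take a general sufficiently ample curve $\Gamma\subset B$ and a sum $e$ of $r$ general points on it. Then
$$H^1(\mathcal O_\Gamma(\Gamma-e))=H^1(\mathcal O_\Gamma(\Gamma))=H^2(\mathcal O_B)=V^\vee.$$
By [GHS] and the smoothing of combs used there, $p^{-1}(\Gamma)\to\Gamma$ has a section $E$ with $H^1(T_{X/B}|_E(-2e))=0$. The morphism $p$ is smooth along $E$, because $p^{-1}(\Gamma)$ is smooth. The exact sequence
$$0\to T_{X/B}|_E\to N_{E/X}\to\mathcal O_\Gamma(\Gamma)\to0$$
and Serre duality show that both sides of (1) have the same dimension. The map is injective because $H^0(K_B-\Gamma)=0$. The vanishing of $H^1$ also lets $E$ follow deformations of $(\Gamma,e)$, with arbitrary nearby first jets along $e$. This proves the claim.

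Choose a closed point in the generic fibre over $J$ of the scheme of such pointed curves. We obtain a finite surjection $Y\to J$ over $k$, étale over a dense open set $J^0$, and a family of curves $E_y$ satisfying (1), indexed by the points $y$ over $J^0$. Shrink $J^0$ so that $p$ is smooth at the $x_i$, the points $p(x_i)$ are distinct, and no nonzero $\alpha\in V$ vanishes at all of them.

*Step 3: moving $\mathcal C$.* Assume $W$ affine. By Bertini's theorem, $n-2$ general relative hypersurfaces of large degree containing $\mathcal C$ cut out a smooth family of surfaces near $F$. One more, of much larger degree, cuts out $\mathcal C+\mathcal C'$, where $\mathcal C'$ has smooth connected fibres. The curve $C'_w$ can be made to pass through $r$ general points of $X$. Hence, for general choices,
$$J_w=\bigl(\mathbb P(T_X)|_{C'_w}\bigr)^r$$
meets $J^0$ for each $w$. These choices can be made over the infinite field $k$. The family $\mathcal C+\mathcal C'$ is pulled back from a smooth variety, namely an open subset of the space of equations.

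*Step 4: attaching the auxiliary curves.* Let $Y_w\subset Y$ be the preimage of $J_w$. It has dimension $rn$. Let $Y_w^0$ be the part over $J^0$ where $p_*\ell_i$ and $p_*T_{x_i}C'_w$ span $T_B$ for all $i$. It is smooth, and its complement in $Y_w$ has smaller dimension.

For $y\in Y_w^0$, evaluation on the lines $\ell_i$ gives a map $\mathrm{ev}_y:O(C'_w)\to\mathbb C^r$, which is injective on $V$. If $\mathrm{ev}_y(\sigma)\in\mathrm{ev}_y(V)$ for all $y$, then $\sigma\in V$. Indeed, $V+\mathbb C\sigma$ is a space of sections of a line bundle on the irreducible variety $\mathbb P(T_X)|_{C'_w}$. It has dimension less than $r$, so it injects under evaluation at $r$ general points. Since $O(C'_w)$ has finite dimension, finitely many $y$ suffice for this test.

Let $L\subset Y$ be the intersection of $rn$ general hypersurfaces of large degree, defined over $k$. For each $w$:

- (a) $I_w=L\cap Y_w$ is finite, reduced and contained in $Y^0_w$;
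- (b) the points $x_i(y)$, for $y\in I_w$ and $1\le i\le r$, are all distinct;
- (c) if $\mathrm{ev}_y(\sigma)\in\mathrm{ev}_y(V)$ for all $y\in I_w$, then $\sigma\in V$.

Here (a) is Bertini's theorem. For (b), the offending pairs $y\ne y'$ form a set of dimension less than $2rn$, whereas containing both imposes $2rn$ conditions on $L$. Condition (c) is open, and it holds when $L$ passes through a suitable finite set.

By (a), the proper $W$-scheme
$$I=\{(t,y)\in W\times L:\ x_i(y)\in C'_t\text{ for all }i\}$$
is finite étale near $F$. Let $\mathcal E\to W$ be the family with fibres $\coprod_{y\in I_t}E_y$. By (b), we can glue $\mathcal E$ to $\mathcal C'$ at the points $x_i(y)$. This gives a flat family $\mathcal D$ of nodal curves, finite over $W\times X$.

Let $\sigma\in O(D_w)$. By (1), it agrees on each $E_y$ with some $\sigma_{\alpha_y}$. Apply (∗) to $\sigma-\sigma_{\alpha_y}$. We find that $\sigma|_{C'_w}$ has no poles and that $\mathrm{ev}_y(\sigma|_{C'_w})=\mathrm{ev}_y(\alpha_y)$. By (c), $\sigma|_{C'_w}=\sigma_\alpha$ for some $\alpha\in V$. Injectivity of $\mathrm{ev}_y$ on $V$ gives $\alpha_y=\alpha$ for all $y$. Thus $\sigma=\sigma_\alpha$.

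Embed $\mathcal D$ and $\mathcal E$ in $W\times X\times\mathbb P^N$ as in Step 1. The Hilbert scheme is smooth at $D_w$. It is smooth at each $E_y$ by (1), hence at their disjoint union. So, near $F$, each of the three terms on the right of
$$\mathcal C=(\mathcal C+\mathcal C')-\mathcal D+\mathcal E$$
is pulled back from a smooth variety. Take for $M$ a smooth compactification of the product of these varieties. ∎

## 4. Uniruled threefolds

We prove Theorem A(1). If $\mu:X'\to X$ is a birational morphism of nice varieties, then $\mu^*$ is an admissible right inverse of $\mu_*$ on $H_3$. By Proposition 2.1, we may therefore assume that the maximal rationally connected fibration is a morphism $p:X\to B$, with $B$ nice of dimension $b\le2$. The map $p_*:H_1(X)\to H_1(B)$ is then bijective [K2, Theorem 5.2].

A vector bundle $\mathcal F$ on $W\times X$, with $W$ connected, defines a homomorphism to topological K-theory,
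$$\kappa:H_1(W)\to K^{-1}(X)=K^0(S^1\times X,\{1\}\times X).$$
It sends a loop based at $w_0$ to the pullback of $\mathcal F-\mathcal F_{w_0}$. We use two known results.

- The semi-topological K-theory space of $X_{\mathbb C}$ is the group completion, under direct sum, of $\coprod_e\varinjlim_N\mathrm{Mor}(X,\mathrm{Gr}(e,N))(\mathbb C)$ [FW]. Its homology is thus obtained from the homology of this space by inverting $\pi_0$.
- If the zero-cycles of a smooth projective complex threefold are supported on a proper subvariety, then $K_1^{\mathrm{sst}}(X)\to K^{-1}(X)$ is an isomorphism [Vg]. This applies to uniruled threefolds.

Since $K^{-1}(X)$ is finitely generated, some connected component $W_1$ of some $\mathrm{Mor}(X,\mathrm{Gr}(e,N))_{\rm red}$, with $e\ge2$, has $\kappa$ surjective. For any such $W_1$, adding a suitable fixed quotient $\mathcal O^{N'}\twoheadrightarrow F_0$ gives a map to another component $W_2$ which kills the finitely generated group $\ker\kappa\subset H_1(W_1)$.

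Both properties persist when further summands are added. Every component has a $\bar k$-point. The direct sum of the conjugates of such a point is, after a change of basis, a $k$-point. We may therefore choose first $W_1$, with a $k$-point $w_0$, and then $W_1\to W_2$, over $k$.

Next we split off $H^3(X)$ from $K^{-1}(X)$. The Atiyah–Hirzebruch spectral sequence of $X$ degenerates, since classes of degree at most two survive and $H^6(X)$ is torsion-free. Chern classes, followed by slant product with $[S^1]$, give a homomorphism $c_1:K^{-1}(X)\to H^1(X)$ and an exact sequence
$$0\to H_1(X)\to\ker c_1\xrightarrow{\ c_2\ }H^3(X)\to0.$$
The first map sends a loop to the Gysin class of its graph in $S^1\times X$. Put
$$\rho=c_b\circ p_!:K^{-1}(X)\to H^{2b-1}(B)=H_1(B),$$
with $\rho=0$ if $b=0$. For $b\geq1$, the restriction of $\rho$ to $H_1(X)$ is $\pm(b-1)!\,p_*$. Since $b\le2$, this restriction is bijective in all cases. Hence
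$$c_2:\ker c_1\cap\ker\rho\xrightarrow{\ \sim\ }H^3(X).\tag{2}$$

The maps $c_1\kappa$ and $\rho\kappa$ on $H_1(W_1)$ are admissible. Indeed, they are slant products with Chern classes of $\mathcal F-\mathcal F_{w_0}$ and of $Rp_*(\mathcal F-\mathcal F_{w_0})$, because algebraic and topological Gysin maps agree [BFM]. Let $\Lambda\subset H_1(W_2)$ be the image of their common kernel. It is admissible, and $\kappa$ maps it isomorphically onto the left side of (2). On $\Lambda$, the map $c_2\kappa$ equals the slant product with $c_2(\mathcal F)$, since $c_1\kappa$ vanishes there.

Choose $F\subset W_2$ as in Lemma 3.1. The universal bundle $\mathcal F$ on $W_2\times X$ is globally generated. Let $\mathcal C$ be the dependency locus of $\operatorname{rk}\mathcal F-1$ general sections defined over $k$. It has codimension two, and the next degeneracy locus has expected codimension $6>3$. By Kleiman transversality on the fibres over $F$, it is a smooth proper family of curves near $F$. Its class is $c_2(\mathcal F)$.

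Proposition 3.2 and Lemma 3.1 now give $(M,Z)$ and an admissible map $g_*:H_1(W_2)\to H_1(M)$ such that $Z_*g_*$ is the slant product with $c_2(\mathcal F)$. Thus $g_*\Lambda$ maps isomorphically onto $H_3(X)$, and Proposition 2.1 applies. ∎

## 5. Rationally connected varieties

We prove Theorem A(2), assuming $\dim X>0$. Embed $K=k(X)$ in $\mathbb C$ over $k$, and let $x_0\in X(K)$ be the generic point. Every rational curve through $x_0$ is free [K1, II.3.11]. Hence the $K$-scheme
$$R=\{f:\mathbb P^1\to X\mid f(\infty)=x_0\}$$
is smooth. Let $\mathcal S$ be its set of geometric components.

### 5.1. Gluing

For a finite set $I$ with at least two elements, let $T_I$ be the scheme of pairs consisting of a stable genus zero curve $(C;\infty,(q_i)_{i\in I})$ and a morphism $f:C\to X$ with $f(\infty)=x_0$ and $f^*T_X$ nef. Since $H^1(f^*T_X(-\infty))=0$, the scheme $T_I$ is smooth over $\overline M_{0,|I|+1}$.

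We have $T_{\{0,1\}}=R$. In general, choosing two markings identifies the dense open locus of irreducible curves with $R\times M_{0,|I|+1}$. Both $M_{0,|I|+1}$ and $\mathrm{Aut}(\mathbb P^1,\infty)$ are connected and rational. So the components of $T_I$ correspond canonically to the $V\in\mathcal S$, and they have the same groups $h(V)$.

Attaching two curves at their points $\infty$ to a contracted three-pointed sphere defines
$$\vee:T_I\times T_J\to T_{I\sqcup J}.$$
This gives an addition on $\mathcal S$ and maps $h(V)\oplus h(V')\to h(V+V')$. They are commutative, and they are associative because $\overline M_{0,4}$ is connected. They respect Galois actions, Hodge structures and cylinder maps. The sum of the conjugates of any component is Galois-stable.

**Lemma 5.1.** *There is an open subscheme $\mathcal U\subset\mathrm{Mor}(\mathbb P^1,X_{\mathbb C})$ of very free curves such that $\mathrm{ev}:a\mapsto a(0)$ is smooth and surjective, with connected fibres over a Zariski neighbourhood $X^0$ of $x_0$.*

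*Proof.* The sets $X(V)=\{f(0):f\in V\text{ very free}\}$ are open, and they cover $X$ by [K1, IV.3.9]. If $f$ is very free, the pullback of $T_X$ to $f\vee f'$, twisted by $-\infty-q_0$, has no $H^1$. Smoothing with $f(q_0)$ fixed gives $X(V)\subset X(V+V')$. Hence $X(V)=X$ for some Galois-stable $V$.

Let $\mathcal U$ be the very free locus in the component of free curves containing $V$. It is defined over $\bar k$. The geometric components of the generic fibre of $f\mapsto f(\infty)$ are permuted transitively by $\mathrm{Gal}(\bar K/\bar k(X))$. One of them is open in $V$, so there is only one. Finally, $\mathcal U$ is invariant under $z\mapsto1/z$. ∎

### 5.2. Deforming continuous families into $T_I$

A *continuous family of trees* over a space $P$ is a continuous map $P\to\overline M_{0,|I|+1}(\mathbb C)$, together with a continuous map from the pulled-back curve to $X(\mathbb C)$ that sends $\infty$ to $x_0$.

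**Proposition 5.2.** *Let $P$ be a point, a circle or a closed disc. Let $u:P\to\Omega^2X$ be continuous, with $u(\partial P)\subset R(\mathbb C)$. Then there are $\tau\in T_J(\mathbb C)$, for some $J$, and a continuous map $\tilde u:P\to T_{\{0,1\}\sqcup J}(\mathbb C)$ which is homotopic to $p\mapsto u_p\vee\tau$ through continuous families of trees. Over $\partial P$ the homotopy stays in $T_{\{0,1\}\sqcup J}(\mathbb C)$.*

The idea of cancelling $\bar\partial u$ by grafting many small spheres is due to Gournay [G], following Taubes and Donaldson. It was developed in [DGX], and in [HW] for families of signed cycles. Here we must stay inside a smooth moduli space, so no sphere may be created or discarded. We achieve this by sliding unused spheres towards the base point.

*Proof.* First make $u$ smooth. Embed $X$ real-analytically in Euclidean space, and apply the heat operator on $S^2$ for a small time that vanishes exactly on $\partial P$. Translate to restore the value at $\infty$, and retract to $X$. We may thus assume that each $u_p$ is real-analytic and depends continuously on $p$ in the $C^\infty$ topology.

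*Step 1: local data.* Fix $(p_0,z_0)\in P\times\mathbb C$ and $a\in\mathcal U$ with $a(0)=u_{p_0}(z_0)$. The real-analytic path $c(\theta)=u_{p_0}(z_0+\theta)$, for $\theta\in[0,\infty]$, ends at $x_0$. It therefore lies in $X^0$ at all but finitely many times.

This path lifts to $\mathcal U$ starting at $a$. Indeed, it lifts locally, and consecutive local lifts can be joined at a time when the fibre is connected. Since $\mathrm{ev}$ is a submersion, the lift extends to a continuous map $\Phi(\theta,x)\in\mathcal U$, defined for $\mathrm{dist}(x,c(\theta))<\rho$, with $\Phi(\theta,x)(0)=x$ and with $\Phi(0,\cdot)$ holomorphic.

Choose a neighbourhood $P'\times\Delta$ of $(p_0,z_0)$, with $\Delta$ bounded, on which $u_p(z+\theta)$ is within $\rho/2$ of $c(\theta)$ for all $\theta$. Then choose $\Theta>0$ so large that $|z+\Theta|>\Theta/2+1$ on $\Delta$, and that $u_p(z)$ is within $\rho/2$ of $c(\Theta)$ for all $p\in P$ and $|z|\ge\Theta/2$.

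For $z_0=\infty$, use a holomorphic local section of $\mathrm{ev}$ at $x_0$, with $P'=P$, $\Theta=0$, and $\Delta$ a small round neighbourhood of $\infty$.

In both cases put
$$s(x,t)=\Phi(0,x)(t),\qquad v(x,t)=(\partial_xs)^{-1}\partial_ts,$$
where $v$ is defined for small $t$. Since the curves in $\mathcal U$ are very free, their derivatives $a'(0)$ span each tangent space of $X$. By compactness we can choose finitely many such data, indexed by $i=1,\dots,m$, whose vectors $v_i(u_p(z),0)$ span $u^*T_X$ everywhere. A partition of unity gives linear forms $b_i$ on $u^*T_X$, supported in compact sets $\Sigma_i\subset P_i\times\Delta_i$, with
$$\sum_i b_i(\cdot)\,v_i(u,0)=\mathrm{id}.$$

*Step 2: an equation solved by $u$.* For $u'$ near $u_p$ with $u'(\infty)=x_0$, and $\lambda\in\mathbb R^d$, consider
$$\bar\partial u'+\sum_iv_i(u',0)\,a_i=0,\qquad a_i=b_i\Bigl(-\bar\partial u_p+\sum_l\lambda_l\eta_l(p)\Bigr).\tag{3}$$
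Here the $\eta_l(p)$ are smooth $(0,1)$-forms with values in $u_p^*T_X$, continuous in $p$. The pair $(u_p,0)$ is a solution. The linearization in $u'$ is Fredholm from $W^{1,4}$ to $L^4$. We choose finitely many $\eta_l$ spanning its cokernel for every $p$. The full linearization $L_p$ then has a right inverse $Q_p$, continuous in $p$.

*Step 3: discretization.* Let $\nu$ be a large integer and $\delta=1/\nu$. Tile $[-\nu,\nu]^2\subset\mathbb C$ by squares of side $\delta$. In the lower half of each square, place a horizontal row of $m$ disjoint discs of radius $\delta/8m$, one of each type $i$. Keep a disc of type $i$ only if its centre $z_j$ lies in the projection of $\Sigma_i$. For large $\nu$ the disc then lies in $\Delta_i$.

Fix a cutoff function $\chi$, equal to $1$ near $0$ and supported in $|z|<1/8m$. Write $a_i=\hat a_i\,d\bar z$. For a disc $j$ of type $i$, put
$$\varepsilon_j=-\frac{\delta^2}{\pi}\hat a_i(z_j),\qquad t_j(z)=\varepsilon_j\,\frac{\chi((z-z_j)/\delta)}{z-z_j}.$$
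Let $A_i$ be the sum of the forms $\bar\partial t_j$ over the discs of type $i$, computed away from the poles. The coefficient of $\bar\partial t_j$ is $O(|\hat a_i(z_j)|)$, and its integral is $\delta^2\hat a_i(z_j)$. Hence the $A_i$ are uniformly bounded in the round metric and converge weakly to $a_i$ as $\nu\to\infty$. Also $t_j=O(\delta)$ on their supports. The same statements hold for derivatives in $\lambda$, and along convergent sequences of parameters.

Writing $t=t_j$ on disc $j$, we solve
$$\bar\partial u'+\sum_iv_i(u',t)\,A_i=0.\tag{4}$$
Write $u'=e(u_p,\xi)$, where $e$ is a smooth local addition on $X$ that is holomorphic on each tangent space, as in [DGX]. One obtains $e$ by averaging holomorphic charts centred at $x$, viewed as maps to $T_xX$, and inverting.

Put $y=(\xi,\lambda)$. After applying the inverse of the vertical derivative of $e$, equation (4) becomes
$$L_py+\mathcal N_p(y)+G_{\nu,p}(y)=0.$$
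Here $L_py+\mathcal N_p(y)$ is the left side of (3). The term $\mathcal N_p$ involves no derivatives of $\xi$ and vanishes to second order at $0$. The last term is
$$G_{\nu,p}(y)=\sum_i\bigl(\beta_i(\xi,t)A_i-\beta_i(\xi,0)a_i\bigr),$$
with smooth coefficients $\beta_i$ that do not depend on $\nu$.

Work in a small ball of the Banach space $\mathcal B=C^{1/4}\oplus\mathbb R^d$. We claim that $Q_pG_{\nu,p}\to0$ in the $C^1$ topology on this ball, uniformly in $p$. Take points $p_\nu\in P$, points $y_\nu$ in the ball, and unit vectors $y'_\nu\in\mathcal B$. Along a subsequence, $p_\nu$ converges and $y_\nu,y'_\nu$ converge uniformly. Then $G_{\nu,p_\nu}(y_\nu)$ and $dG_{\nu,p_\nu}(y_\nu)y'_\nu$ are bounded and tend weakly to zero in $L^4$. The operators $Q_p:L^4\to\mathcal B$ are compact, since $W^{1,4}\subset C^{1/2}$. This proves the claim.

For large $\nu$, the map $-Q_p(\mathcal N_p+G_{\nu,p})$ is therefore a contraction of a fixed small ball. Its fixed point gives a $W^{1,4}$ solution $(u'_p,\lambda_p)$ of (4), continuous in $p$, which tends uniformly to $(u_p,0)$ as $\nu\to\infty$. For $p\in\partial P$ the fixed point is $0$. Thus $u'_p=u_p$ and all $\varepsilon_j$ vanish there.

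*Step 4: the trees.* For each disc $j$ of type $i$, choose an arc $\zeta_j:[0,\Theta_i]\to\mathbb C$ with
$$\zeta_j(0)=z_j,\qquad|\zeta_j(\theta)-z_j-\theta|\le2\delta.$$
We take these arcs pairwise disjoint, and disjoint from the other discs and from the real axis. To do so, go up into the upper half of the square and then to the right, with arcs that start further left running higher.

Choose continuous functions $\theta_i:P\to[0,\Theta_i]$ which vanish near the projection of $\Sigma_i$ and equal $\Theta_i$ outside a compact subset of $P_i$. Starting from $u'_p$ on $(\mathbb P^1;\infty,0,1)$, make the following modification for each disc $j$ of type $i$.

- If $\theta_i(p)=0$, use the map $s_i(u'_p(z),t_j(z))$ on the disc. Near its centre, where $\chi=1$, regard the source as the curve $\{t(z-z_j)=\varepsilon_j\}\subset\mathbb C\times\mathbb P^1$, mapped by $s_i(u'_p(z),t)$. When $\varepsilon_j=0$, this curve has an extra sphere.
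- If $\theta=\theta_i(p)>0$, then $\varepsilon_j=0$. Attach the sphere $\Phi_i\bigl(\theta,u'_p(\zeta_j(\theta))\bigr)$ by its point $t=0$ at $\zeta_j(\theta)$.

In both cases mark the points $t=1$ and $t=\infty$. By Step 1, these prescriptions are defined for large $\nu$, and they fit together continuously.

The resulting maps are holomorphic. Off the supports of the $A_i$, equation (4) says $\bar\partial u'_p=0$. On these supports,
$$\bar\partial\bigl(s_i(u'_p,t_j)\bigr)=\partial_xs_i\cdot\bigl(\bar\partial u'_p+v_i(u'_p,t_j)\,\bar\partial t_j\bigr)=0.$$
The main component passes through $x_0$, so it is free or constant. The other components lie in $\mathcal U$. We have thus defined a continuous map $\tilde u:P\to T_{\{0,1\}\sqcup J}(\mathbb C)$.

It remains to give the homotopy. First shrink $\xi$ and all $\varepsilon_j$ to zero; this changes nothing over $\partial P$. Next increase each $\theta_i$ linearly to $\Theta_i$. Then multiply all attaching points by a common real factor $\mu\to\infty$, using the spheres $\Phi_i\bigl(\Theta_i,u_p(\mu\zeta_j(\Theta_i))\bigr)$. In the limit, the attached spheres are independent of $p$ and sit on a contracted component. Deforming this pointed component gives $u_p\vee\tau$. All stages after the first preserve holomorphicity and freeness over $\partial P$. ∎

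### 5.3. Proof of Theorem A(2)

The variety $X$ is simply connected. By Whitehead's exact sequence, $\pi_3(X)\to H_3(X)$ is onto, and its kernel is generated by the classes $\beta\circ\eta$, where $\beta\in\pi_2(X)$ and $\eta$ is the Hopf map. A loop $\gamma$ in $V\in\mathcal S$ has a class $[\gamma]\in\pi_1(\Omega^2X)=\pi_3(X)$. The image of $[\gamma]$ in $H_3(X)$ is the cylinder class of $\gamma$.

**(i) Some $h(V)$ surjects onto $H_3(X)$.** Apply Proposition 5.2 to circles representing generators of $H_3(X)$, and add the resulting components.

**(ii) A class in $h(V)$ with zero cylinder class dies in some $h(V+V')$.** By Proposition 5.2 for a point, the curve classes $\beta_{V'}$, for $V'\in\mathcal S$, generate $\pi_2(X)$. (This recovers a theorem of [HW].) These classes are closed under addition, and $\beta\mapsto\beta\circ\eta$ is quadratic. So the classes $\beta_{V'}\circ\eta$ generate $\ker(\pi_3(X)\to H_3(X))$.

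For $f\in V'$, the rotation loop $\theta\mapsto f(e^{i\theta}z)$ has class $\pm\beta_{V'}\circ\eta$, since the $J$-homomorphism $\pi_1(SO(2))\to\pi_3(S^2)$ is bijective. This loop vanishes in $h(V')$, because it comes from a morphism $\mathbb G_m\to V'$.

Given loops $\gamma$ in $V$ and $\gamma'$ in $V'$, the loop $\gamma\vee\gamma'$ lies in one fibre of the submersion $T_I\to\overline M_{0,5}$. Push it into a nearby fibre with smooth source. This source collapses onto the nodal one, so we obtain a loop in $V+V'$ with class $[\gamma]+[\gamma']\in\pi_3(X)$. Its class in $h(V+V')$ is the sum of the images of $\gamma$ and $\gamma'$.

Now represent the given element of $h(V)$ by a loop $\gamma$. After adding rotation loops in this way, we may assume $[\gamma]=0$. Then $\gamma$ bounds a disc in $\Omega^2X$. By Proposition 5.2, some $\gamma\vee\tau$ is null-homotopic in $T_{\{0,1\}\sqcup J}$. This proves (ii).

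By (i), we can choose a Galois-stable $V$ with $h(V)\to H_3(X)$ onto. By (ii) and finite generation, we can then choose a Galois-stable $V'$ which kills the kernel. The image $\Lambda$ of $h(V)$ in $h(V+V')$ is admissible over $K$ and maps isomorphically onto $H_3(X)$.

The function field of the $K$-variety $V+V'$ is a regular extension of $k$. Let $M$ be a nice model of it over $k$, and spread out the universal cycle over $M$. The rational map $V+V'\dashrightarrow M_K$ induces $h(V+V')\to H_1(M)$, compatibly with cylinder maps. Since $\mathrm{Gal}(\bar K/K)\to\mathrm{Gal}(\bar k/k)$ is onto, the image of $\Lambda$ is admissible over $k$. Proposition 2.1 concludes the proof. ∎

## 6. Fibrations

We prove Theorem B by a Weil restriction, in the spirit of the reduction to the base $\mathbb P^1$ in [GHS].

First, suppose that $\Gamma\in\mathrm{CH}^n(X\times X)$ vanishes on the generic fibre of the first projection. Resolve the images in the first factor of the components of a suitable representative. Those of codimension at least two act trivially on $H_3$. Hence $\Gamma_*$ factors as
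$$H_3(X)\to H_1(D)\to H_3(X),\tag{5}$$
where $D$ is smooth and projective, the first map is an admissible Gysin map, and the second is a cylinder map.

Put $E=k(B)$, and let $X_E$ be the generic fibre of $p$. Assume first that $\dim X_E>0$. Place a zero-cycle of degree one on a smooth curve in $X_E$, and apply Bertini's theorem. This gives reduced effective zero-cycles $z_+$ and $z_-$ of degrees $m$ and $m-1$. Their difference spreads out to a correspondence $\sigma$ from $B$ to $X$.

Write $E$ as a finite extension of a purely transcendental extension $E_0$ of $k$. Let $Y_0$ be the Weil restriction to $E_0$ of the locus of reduced cycles in $\mathrm{Sym}^mX_E$. Geometrically, $Y_0$ is birational to a product of symmetric powers of rationally connected varieties. By [GHS], a nice $k$-model $Y$ of its function field is rationally connected. The universal zero-cycle gives a correspondence $\varphi$ from $Y$ to $X$.

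Put $L=k(X)$, and let $x\in X_E(L)$ be the generic point. Write $E\otimes_{E_0}L=L\times L'$, where the first factor comes from $E\subset L$. The pairs
$$y_1=(x+z_-,\ z_+),\qquad y_2=(z_+,\ z_+)$$
are $L$-points of $Y_0$. They define rational maps $X\dashrightarrow Y$, and
$$\varphi(y_1)-\varphi(y_2)=x-(z_+-z_-)\quad\text{in }\mathrm{CH}_0(X_L).$$
Therefore
$$\Delta_X=\varphi\circ(y_1-y_2)+\sigma\circ p+\Gamma,$$
with $\Gamma$ as in (5). If $\dim X_E=0$, then $p$ is birational, and the same formula holds with $\sigma=p^{-1}$ and without the first term.

By Theorem A(2), $Y$ is integrally representable, by a surface $S_Y$ say. Suppose that $B$ is integrally representable by $S_B$. The formula then gives an admissible right inverse to a cylinder map
$$H_1(S_Y\sqcup S_B\sqcup D)\to H_3(X).$$
Proposition 2.1, applied to its image, shows that $X$ is integrally representable.

Conversely, $\Delta_B-p\circ\sigma$ vanishes on the generic fibre of the first projection. The same argument then shows that $B$ is integrally representable if $X$ is.

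Finally, $H_3(B)=0$ if $\dim B\le1$. If $B$ is a surface, the effective divisors algebraically equivalent to a sufficiently ample one form a nice variety, which is geometrically a projective bundle over $\mathrm{Pic}^0(B)$. Its cylinder map is the isomorphism $H_1(\mathrm{Pic}^0B)=H^1(B,\mathbb Z)=H_3(B)$, so Proposition 2.1 applies. The case of a uniruled threefold is Theorem A(1). ∎
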